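\documentclass{amsart}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{con}{Conjecture}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\ac}{\mathcal{A}(G,\mathcal{C})}
\newcommand{\tc}{\mathcal{T}(G,\mathcal{C})}
\newcommand{\zc}{\mathcal{Z}(G)}
\newcommand{\pc}{\mathcal{P}(G)}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{Balanced Sums of Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{colored graphs, closed alternating trails, sums of cycles,
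cycle cone, forbidden transitions}
\subjclass[2020]{05C70, 05C38, 90C27, 90C57}

\begin{abstract}
Let the edges of a graph be colored with any number of colors. A
nonnegative weighting of the edges is \emph{balanced} when no color
carries more than half of the weight at any vertex. We prove that an
integral weighting is a sum of closed alternating trails if and only if
it is balanced and is a sum of cycles. For two colors this was
conjectured in 2005 by Bhattacharya, Peled and Srinivasan, who proved
the fractional version. More precisely, we show that a balanced sum of
$k$ even subgraphs is a sum of $k$ balanced even subgraphs. For an
arbitrary sum of cycles we find the least number of monochromatic
transitions in a decomposition into closed trails. We show that
colorings are the only local rules for forbidding transitions that admit
a theorem of this kind. Finally, we prove that a balanced integral
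weighting with even degrees is a sum of closed alternating trails
whenever every cut weighs at least four times as much as the heaviest
edge.
\end{abstract}
\maketitle

\section{Introduction and Summary}\label{intro}

Throughout, $G=(V,E)$ is a finite loopless graph, possibly with parallel
edges. For $F\subseteq E$ and $v\in V$, we write $F(v)$ for the set of
edges of $F$ at $v$ and $\chi(F)\in\mr^E$ for the characteristic vector
of $F$. For $x\in\mr^E$ we put $x(F)=\sum_{e\in F}x(e)$. The set $F$ is
\emph{even} when $\#F(v)$ is even for all $v$, or equivalently when $F$
is a disjoint union of cycles. The empty set is even. A vector is a
\emph{sum of $k$ even sets} when it equals $\chi(F_1)+\cdots+\chi(F_k)$
with every $F_i$ even, repetitions being allowed. Sums of cycles and sums
of trails are defined in the same way, through their edge sets.

A \emph{coloring} $\cc$ of $G$ with a finite set $C$ of colors consists
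of a map $\cc_v:E(v)\to C$ for each vertex $v$. Thus an edge may have
different colors at its two ends, and ordinary edge colorings are a
special case. Let
\[T=(v_0,e_1,v_1,\ldots,e_m,v_m),\qquad v_m=v_0,\quad m\geq 2,\]
be a closed trail, so that the edges $e_i$ are distinct but the vertices
need not be, and put $e_{m+1}=e_1$. For $i=1,\ldots,m$, the pair
$\{e_i,e_{i+1}\}$ is a \emph{transition} of $T$ at $v_i$. It is
\emph{monochromatic} when its two edges have the same color at $v_i$. A
closed trail with no monochromatic transition is a \emph{closed
alternating trail}, or \emph{CAT}.

Let $E_c(v)$ be the set of edges that have color $c$ at $v$. For a
nonnegative $x\in\mr^E$ define
\[d_{v,c}(x)=x(E_c(v))-x(E(v)-E_c(v)),\qquad
\ex_v(x)=\max\Bigl\{0,\ \max_{c\in C}d_{v,c}(x)\Bigr\}.\]
We call $\ex_v(x)$ the \emph{excess} of $x$ at $v$, and call $x$
\emph{balanced} when its excess is zero at every vertex. The same
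notation and terms apply to a set of edges through its characteristic
vector. When the only colors are red and blue, balance means that the red
and blue weights agree at each vertex. The balanced vectors form the
\emph{alternating cone} $\ac$. The CAT's generate the \emph{trail cone}
$\tc$, and the cycles generate the \emph{cycle cone} $\zc$.

Every sum of CAT's is balanced and is a sum of cycles. This paper is
about the converse, of which two partial forms are known.

\textbf{(a)} Kotzig \cite{k} proved that a connected edge-colored graph
has an alternating Euler tour exactly when its edge set is even and
balanced. This gives the converse for $\{0,1\}$-vectors. It does not
extend to larger weights by replacing edges with parallel copies, because
a trail in the enlarged graph may use two copies of one edge.

\textbf{(b)} Bhattacharya, Peled and Srinivasan introduced the
alternating and trail cones for graphs with red and blue edges
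\cite{bps1}. For such graphs they proved that
\begin{equation}\label{cone}
\tc=\ac\cap\zc
\end{equation}
(\cite[Theorem 4.6]{bps2}; see also \cite{bps3,b}). So a balanced sum of
cycles is a \emph{rational} combination of CAT's with nonnegative
coefficients. Their proof combines a blossom algorithm with the induction
on tight cuts by which Seymour \cite{s} described $\zc$, and it gives no
control over denominators. They conjectured that no denominators are
needed.

\begin{con}[{\cite[Conjecture 1.1]{bps2}}]\label{conj}
In a graph with red and blue edges, every balanced sum of cycles is a sum
of CAT's.
\end{con}

To our knowledge this conjecture has remained open. We prove it in a
stronger form, which holds for every coloring and keeps the number of
summands (Theorem~\ref{main}):
\begin{center}
\emph{every balanced sum of $k$ even sets is a sum of $k$ balanced even
sets.}
\end{center}
The balanced even sets are the edge-disjoint unions of CAT's, so this
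contains Conjecture~\ref{conj}.

Section~\ref{exch} carries out the main step. Given two even sets that
deviate from balance in opposite directions at some vertex, we exchange
edges between them along a closed trail. The exchange lowers their total
excess at that vertex and raises it nowhere. The argument is
self-contained, and uses neither (\ref{cone}) nor Seymour's theorem.

In Section~\ref{sums} we deduce the main theorem. We also treat sums of
cycles $y$ that are not balanced: the least number of monochromatic
transitions in a decomposition of $y$ into closed trails is
$\frac12\sum_v\ex_v(y)$. We then extend (\ref{cone}) to any number of
colors and from cones to polytopes. The main theorem transfers results on
cycle covers to colored graphs, and we apply it to the theorem of
Alspach, Goddyn and Zhang \cite{agz} and to the recent cycle double cover
theorem \cite{oai,o}.

In Section~\ref{trans} we allow an arbitrary graph of permitted
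transitions at each vertex. Colorings correspond to complete multipartite
graphs. We show that for every other graph without isolated vertices even
the fractional statement fails.

Section~\ref{cuts} gives a condition under which the hypothesis of being
a sum of cycles can be dropped, in an arbitrary graph. If a balanced
integral vector has even degrees, entries at most $k$, and weight at
least $4k$ on every cut, then it is a sum of $2k-1$ balanced even sets.

We use the following further conventions. We write
$\mn=\{0,1,2,\ldots\}$, and $\sd$ denotes symmetric difference. A
\emph{cut} is the set of edges joining a nonempty proper subset of $V$ to
its complement. A vector $y\in\mn^E$ is \emph{Eulerian} when $y(E(v))$ is
even for every $v$; then $y(D)$ is even for every cut $D$. With two
colors, every balanced integral vector is Eulerian. A \emph{pairing} of a
set is a partition of it into 2-element subsets, called \emph{pairs}.

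\section{Exchanges Between Even Sets}\label{exch}

In this section $G$ and $\cc$ are fixed. For distinct colors $b,c$ and
$x\geq0$ we have
\begin{equation}\label{two}
d_{v,b}(x)+d_{v,c}(x)=-2\,x\bigl(E(v)-E_b(v)-E_c(v)\bigr)\leq 0 .
\end{equation}
Consequently,
\begin{equation}\label{lead}
\ex_v(x)=d_{v,c}(x)\qquad\text{whenever } d_{v,c}(x)\geq0 .
\end{equation}

The first three lemmas concern subsets of $E(v)$ for a single vertex $v$.
In them, colors are colors at $v$, and we shorten $d_{v,c}$ and $\ex_v$
to $d_c$ and $\ex$. If $Z\subseteq E(v)$ has even size, then all the
numbers $d_c(Z)$ are even. We begin with the standard observation behind
Kotzig's theorem.

\begin{lemma}\label{pair}
Let $Z\subseteq E(v)$ have even size. The least number of monochromatic
pairs in a pairing of $Z$ is $\frac12\ex(Z)$.
\end{lemma}
\begin{proof}
A pair contributes $2$ to $d_c(Z)$ if both its edges have color $c$, and
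at most $0$ otherwise. This gives the lower bound.

For the upper bound, list $Z$ as $z_1,\ldots,z_{2m}$ with the edges of
each color consecutive, and pair $z_i$ with $z_{i+m}$ for $i=1,\ldots,m$.
If $s$ edges of $Z$ have color $c$, then they contain
$\max\{0,s-m\}=\frac12\max\{0,d_c(Z)\}$ of these pairs. At most one color
has $s>m$, and the result follows.
\end{proof}

Let $Z,Z'\subseteq E(v)$ have even size and let $U\subseteq Z\sd Z'$.
Passing from $Z,Z'$ to $Z\sd U$, $Z'\sd U$ moves each edge of $U$ from
the set that contains it to the other one. The next lemma finds
\emph{one} pairing of $Z\sd Z'$ whose pairs can all be moved without
harm. The lemma after it shows that, if $Z$ and $Z'$ deviate in opposite
directions, then \emph{every} pairing has a pair that can be moved with
profit.

\begin{lemma}\label{safe}
Let $Z,Z'\subseteq E(v)$ have even size. There is a pairing $P$ of
$Z\sd Z'$ such that every union $U$ of pairs of $P$ satisfies
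\[\ex(Z\sd U)+\ex(Z'\sd U)\leq\ex(Z)+\ex(Z').\]
\end{lemma}
\begin{proof}
Take pairings $Q$ of $Z$ and $Q'$ of $Z'$ that attain the minimum in
Lemma~\ref{pair}. Regard their pairs as the edges of an auxiliary graph
with vertex set $Z\cup Z'$, a pair common to both giving two parallel
edges. Each element of $Z\cap Z'$ lies in one pair of $Q$ and one pair of
$Q'$, and each element of $Z\sd Z'$ has degree one. So the components of
the auxiliary graph are cycles and paths, and the ends of the paths form
a pairing $P$ of $Z\sd Z'$.

Let $U$ be a union of pairs of $P$. On each path with its ends in $U$,
transfer the pairs of $Q$ to $Q'$ and those of $Q'$ to $Q$. An interior
element of such a path is still covered once by each family, while each
end passes from one family to the other. We obtain pairings of $Z\sd U$
and $Z'\sd U$ that together consist of the same pairs as before. They
have $\frac12(\ex(Z)+\ex(Z'))$ monochromatic pairs in all, and
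Lemma~\ref{pair} gives the inequality.
\end{proof}

\begin{lemma}\label{gain}
Let $Z,Z'\subseteq E(v)$ have even size, and suppose that
$d_a(Z)>0>d_a(Z')$ for some color $a$. Then every pairing $P$ of
$Z\sd Z'$ contains a pair $U$ such that
\[\ex(Z\sd U)=\ex(Z)-2,\qquad \ex(Z'\sd U)\leq\ex(Z').\]
\end{lemma}
\begin{proof}
Call an edge of $Z\sd Z'$ \emph{positive} if it lies in $Z$ and has color
$a$, or lies in $Z'$ and has a color other than $a$. Call the other edges
of $Z\sd Z'$ \emph{negative}. If there are $p$ positive and $q$ negative
edges, then
\begin{equation}\label{count}
p-q=d_a(Z)-d_a(Z')>0 .
\end{equation}
Call a color $c$ \emph{critical} if $d_c(Z')\geq0$. The color $a$ is not
critical.

We claim that some $U\in P$ has the following property:
\begin{itemize}
\item[($*$)] both edges of $U$ are positive, and for each critical color
$c$, some edge of $U$ has color $a$ or $c$.
\end{itemize}
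Any set of more than $q$ positive edges contains an edge whose partner in
$P$ is positive. We apply this in three cases.

\noindent\textbf{Case (a):} no color is critical. By (\ref{count}) some
pair consists of two positive edges, and this pair satisfies ($*$).

\noindent\textbf{Case (b):} exactly one color $b$ is critical. Let $r$ be
the number of edges of $Z'$ whose color is neither $a$ nor $b$. By
(\ref{two}), $-d_a(Z')=2r+d_b(Z')\geq r$, so (\ref{count}) gives $p-r>q$.
A positive edge whose color is neither $a$ nor $b$ lies in $Z'$, so there
are at most $r$ such edges. Hence more than $q$ positive edges have color
$a$ or $b$. One of them has a positive partner, and their pair satisfies
($*$).

\noindent\textbf{Case (c):} at least two colors are critical. Applying
(\ref{two}) to two of them shows that $Z'$ has no edge of color $a$.
Therefore every edge of $Z$ of color $a$ is positive, and every negative
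edge is an edge of $Z$ of another color. Since $d_a(Z)>0$, more than $q$
positive edges have color $a$. One of them has a positive partner, and
their pair satisfies ($*$).

Now let $U$ satisfy ($*$). Moving a positive edge lowers $d_a(Z)$ by one
and raises $d_a(Z')$ by one. Both numbers are even, so
\[d_a(Z\sd U)=d_a(Z)-2\geq0,\qquad d_a(Z'\sd U)=d_a(Z')+2\leq0 .\]
By (\ref{lead}), the first relation gives $\ex(Z\sd U)=\ex(Z)-2$.

Let $c\neq a$. Moving one edge changes $d_c(Z')$ by exactly one. If $c$
is not critical, then $d_c(Z')\leq-2$, and so $d_c(Z'\sd U)\leq0$.
Suppose that $c$ is critical. By ($*$), one of the two moves either adds
an edge of color $a$ to $Z'$ or removes an edge of color $c$ from $Z'$.
That move lowers $d_c(Z')$, and so $d_c(Z'\sd U)\leq d_c(Z')$. Thus
$d_c(Z'\sd U)\leq\ex(Z')$ for all colors $c$, including $a$, which proves
that $\ex(Z'\sd U)\leq\ex(Z')$.
\end{proof}

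We now combine the two lemmas. The harmless pairings at the vertices
other than $v$ dictate a pairing at $v$. We have no control over that
pairing, but Lemma~\ref{gain} requires none.

\begin{lemma}\label{swap}
Let $F,F'\subseteq E$ be even, and suppose that
$d_{v,a}(F)>0>d_{v,a}(F')$ for some vertex $v$ and color $a$. Then there
is an even set $W\subseteq F\sd F'$ such that
\begin{equation}\label{drop}
\ex_u(F\sd W)+\ex_u(F'\sd W)\leq\ex_u(F)+\ex_u(F')
\qquad\text{for all }u\in V,
\end{equation}
with strict inequality for $u=v$.
\end{lemma}
\begin{proof}
Put $H=F\sd F'$. For each $u\neq v$, let $P_u$ be the pairing of $H(u)$
given by Lemma~\ref{safe} for the sets $F(u)$ and $F'(u)$. In the graph
$(V,H)$, split each $u\neq v$ into vertices of degree two, one for each
pair of $P_u$, and split $v$ into vertices of degree one. The result is a
disjoint union of cycles and paths. As $G$ has no loops, each path has at
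least two edges. Its first and last edges belong to $H(v)$, and its other
edges do not. These pairs of end edges form a pairing $P$ of $H(v)$.

Apply Lemma~\ref{gain} to $F(v)$, $F'(v)$ and $P$ to get a pair $U$, and
let $W$ be the edge set of the path whose end edges form $U$. Then
$W(v)=U$, and $W(u)$ is a union of pairs of $P_u$ for each $u\neq v$. In
particular $W$ is even. Lemma~\ref{safe} gives (\ref{drop}) for
$u\neq v$, and Lemma~\ref{gain} gives strict inequality for $u=v$.
\end{proof}

\begin{thm}\label{excess}
Let $y\in\mn^E$ be a sum of $k$ even sets. Then there are even sets
$F_1,\ldots,F_k$ such that $y=\sum_{i=1}^k\chi(F_i)$ and
\[\sum_{i=1}^k\ex_v(F_i)=\ex_v(y)\qquad\text{for all }v\in V.\]
\end{thm}
\begin{proof}
Among all ways of writing $y=\sum_{i=1}^k\chi(F_i)$ with the $F_i$ even,
choose one that minimizes
\[\Phi=\sum_{i=1}^k\sum_{v\in V}\ex_v(F_i).\]
Fix $v\in V$. If $\ex_v(F_i)=0$ for all $i$, then
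$d_{v,c}(y)=\sum_i d_{v,c}(F_i)\leq0$ for all $c$, and so $\ex_v(y)=0$,
as required.

Otherwise $d_{v,a}(F_i)>0$ for some $i$ and $a$. Suppose that
$d_{v,a}(F_j)<0$ for some $j$. Let $W$ be given by Lemma~\ref{swap} for
$F_i$ and $F_j$, and replace these two sets with the even sets $F_i\sd W$
and $F_j\sd W$. Each edge of $W$ lies in exactly one of $F_i,F_j$, so the
sum is still $y$. But $\Phi$ has decreased, contrary to our choice.
Therefore $d_{v,a}(F_j)\geq0$ for all $j$, and (\ref{lead}) yields
\[\sum_{j=1}^k\ex_v(F_j)=\sum_{j=1}^k d_{v,a}(F_j)=d_{v,a}(y)=\ex_v(y).
\qedhere\]
\end{proof}

\begin{remark}\label{alg}
The proof is constructive. For any initial list of $k$ even sets we have
$\Phi\leq2y(E)$, and each exchange lowers $\Phi$ by at least two. So at
most $y(E)\leq k\,\#E$ exchanges occur. Each is found by sorting edges by
color and tracing paths. The total time is polynomial in $k$ and the size
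of $G$.
\end{remark}

\begin{remark}
Improving a family two members at a time, by an exchange inside their
symmetric difference, is a Kempe-type argument familiar from equitable
edge colorings; see de Werra \cite{dw}. The closest result of that theory
is due to Hilton \cite{h}: an even set can be partitioned into $k$ even
sets whose degrees at each vertex differ by at most two. There the sets
are disjoint and one linear function is controlled at each vertex. Here
the sets overlap and there is one function for each color. The overlaps
are handled in Lemma~\ref{safe} by the classical alternating path
argument for two matchings, and the interaction between colors is handled
in Lemma~\ref{gain}.
\end{remark}

\section{Sums of Closed Alternating Trails}\label{sums}

We first pass from even sets to trails.

\begin{lemma}\label{trails}
A closed trail $T$ has at least $\frac12\ex_v(T)$ monochromatic
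transitions at each vertex $v$. An even set $F$ can be partitioned into
closed trails that together have exactly $\frac12\ex_v(F)$ monochromatic
transitions at each vertex $v$. In particular, the balanced even sets are
the edge-disjoint unions of CAT's.
\end{lemma}
\begin{proof}
The transitions of $T$ at $v$ form a pairing of the edges of $T$ at $v$,
so the first statement follows from Lemma~\ref{pair}. For the second,
choose at each $v$ a pairing of $F(v)$ attaining the minimum in
Lemma~\ref{pair}, and split $v$ into vertices of degree two according to
it. The cycles of the resulting graph are closed trails of $G$ whose
transitions are the chosen pairs. The last statement follows from the
first two, since a sum of balanced vectors is balanced.
\end{proof}

The following is our main theorem. Part (ii), for two colors, is
Conjecture~\ref{conj}.

\begin{thm}\label{main}
Let $G=(V,E)$ be a graph with a coloring $\cc$ in any number of colors,
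and let $y\in\mn^E$.
\begin{enumerate}
\item[(i)] For every $k\geq1$, the vector $y$ is a sum of $k$ balanced
even sets if and only if it is balanced and is a sum of $k$ even sets.
\item[(ii)] The vector $y$ is a sum of CAT's if and only if it is
balanced and is a sum of cycles.
\end{enumerate}
\end{thm}
\begin{proof}
In (i) the conditions are plainly necessary. If they hold, the sets $F_i$
of Theorem~\ref{excess} satisfy $\sum_i\ex_v(F_i)=0$ for all $v$. The
terms are nonnegative, so every $F_i$ is balanced. Part (ii) follows,
because the sums of cycles are the sums of even sets, and by
Lemma~\ref{trails} the sums of CAT's are the sums of balanced even sets.
\end{proof}

Without balance some monochromatic transitions are unavoidable, but only
those forced at the individual vertices.

\begin{thm}\label{minimum}
Let $y$ be a sum of cycles. Over all ways of writing $y$ as a sum of
closed trails, the least total number of monochromatic transitions is
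$\frac12\sum_{v\in V}\ex_v(y)$.
\end{thm}
\begin{proof}
The function $\ex_v$ is a maximum of linear functions, hence subadditive.
So by Lemma~\ref{trails}, closed trails with sum $y$ have at least
$\frac12\ex_v(y)$ monochromatic transitions at $v$. To attain this at all
vertices at once, take the sets $F_i$ of Theorem~\ref{excess} and
partition each of them as in Lemma~\ref{trails}.
\end{proof}

Let $\pc$ be the convex hull of the characteristic vectors of the even
sets. It is known (see \cite{bg}) that $\pc$ consists of the
$x\in[0,1]^E$ satisfying $x(J)-x(D-J)\leq\#J-1$ for every cut $D$ and
every $J\subseteq D$ of odd size. Since Theorem~\ref{main} preserves $k$,
it determines a polytope as well as a cone.

\begin{cor}\label{poly}
For every coloring $\cc$ of $G$, the convex hull of the characteristic
vectors of the balanced even sets is $\ac\cap\pc$, and $\tc=\ac\cap\zc$.
\end{cor}
\begin{proof}
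In both statements the first set is contained in the second, which is a
rational polyhedron. So it suffices to consider rational points. If
$x\in\ac\cap\pc$ is rational, then for some $k\geq1$ the balanced vector
$kx$ is a sum of $k$ even sets. By Theorem~\ref{main}(i), $x$ is the
average of $k$ characteristic vectors of balanced even sets. If
$x\in\ac\cap\zc$ is rational, then a positive multiple of $x$ is a
balanced sum of cycles, and $x\in\tc$ by Theorem~\ref{main}(ii).
\end{proof}

For two colors the second statement is the theorem (\ref{cone}) of
\cite{bps2}, and the first can also be obtained from the work of Edmonds
and Johnson \cite{ej} on matchings in bidirected graphs.

We next quote two theorems on uncolored graphs.

\begin{thm}[Alspach, Goddyn and Zhang \cite{agz}]\label{agzthm}
Suppose that $G$ contains no subdivision of the Petersen graph. Then
$y\in\mn^E$ is a sum of cycles if and only if it is Eulerian and
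\begin{equation}\label{cutcond}
y(e)\leq y(D-\{e\})\qquad\text{for every cut $D$ and every }e\in D.
\end{equation}
\end{thm}

\begin{thm}[OpenAI \cite{oai}; see Oum \cite{o}]\label{cdc}
If $G$ is bridgeless, then $2\chi(E)$ is a sum of eight even sets.
\end{thm}

\begin{cor}\label{transfer}
Let $\cc$ be a coloring of $G$.
\begin{enumerate}
\item[(i)] Suppose that $G$ contains no subdivision of the Petersen
graph. Then $y\in\mn^E$ is a sum of CAT's if and only if it is balanced,
is Eulerian and satisfies \emph{(\ref{cutcond})}. If moreover there are
only two colors, then every integral vector in $\tc$ is a sum of CAT's.
\item[(ii)] There is a list of CAT's using each edge exactly twice if and
only if $G$ is bridgeless and $\#E_c(v)\leq\frac12\#E(v)$ for all $v$ and
$c$. In that case the list can be chosen to fall into eight families,
each consisting of edge-disjoint trails.
\end{enumerate}
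\end{cor}
\begin{proof}
For (i), combine Theorems~\ref{main}(ii) and \ref{agzthm}. Vectors in
$\tc$ are balanced and satisfy (\ref{cutcond}), and with two colors the
integral ones are Eulerian. In (ii), the degree condition says that
$2\chi(E)$ is balanced, and a bridge lies on no closed trail. So the
conditions are necessary. Sufficiency follows from Theorem~\ref{cdc},
Theorem~\ref{main}(i) with $k=8$, and Lemma~\ref{trails}.
\end{proof}

\begin{example}\label{pet}
The restriction on $G$ in (i) cannot be omitted, as Seymour's weighting
of the Petersen graph \cite{s} shows. Give a perfect matching weight $2$
and color red, and give the other edges weight $1$ and color blue. The
CAT's are the five alternating cycles, each of length $8$, and the weight
vector is half their sum. So it lies in $\tc$. It is not a sum of CAT's,
since its total weight is $20$.
\end{example}

\begin{remark}
Seymour \cite{s} conjectured that every vector in $(2\mn)^E\cap\zc$ is a
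sum of cycles, and \cite{bps2} ends by asking how this is related to
Conjecture~\ref{conj}. We do not settle Seymour's conjecture. However, it
holds for a given graph $G$ if and only if, for every coloring $\cc$ of
$G$, every vector in $(2\mn)^E\cap\tc$ is a sum of CAT's. One direction
is Theorem~\ref{main}(ii). For the other, give all edges different
colors, so that every closed trail is a CAT.
\end{remark}

\section{Other Systems of Forbidden Transitions}\label{trans}

A coloring is one way of forbidding transitions. In this section we show
that Theorem~\ref{main}(ii) extends to no other.

\begin{definition}
A \emph{transition system} for $G$ consists of a simple graph $X_v$ with
vertex set $E(v)$ for each $v\in V$. A closed trail is \emph{compatible}
when, for every $v$, its transitions at $v$ are edges of $X_v$. A vector
$y\in\mn^E$ is \emph{locally feasible} when, for every $v$, its
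restriction to $E(v)$ is a sum of characteristic vectors of pairs that
are edges of $X_v$.
\end{definition}

Every sum of compatible closed trails is a locally feasible sum of
cycles. If $e$ is an isolated vertex of some $X_v$, then local
feasibility forces $y(e)=0$ and $e$ may be deleted. So only graphs $X_v$
without isolated vertices are of interest.

\begin{thm}\label{sharp}
\leavevmode
\begin{enumerate}
\item[(i)] If every $X_v$ is complete multipartite, then every locally
feasible sum of cycles is a sum of compatible closed trails.
\item[(ii)] Let $X$ be a simple graph without isolated vertices that is
not complete multipartite. Then there is a graph on three vertices
$u,v,w$, with a transition system in which $X_v=X$ and $X_u,X_w$ are
complete, such that some locally feasible sum of two cycles lies outside
the cone generated by the compatible closed trails.
\end{enumerate}
\end{thm}
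\begin{proof}
(i) Use the parts of $X_v$ as the colors at $v$. Then the compatible
closed trails are the CAT's. An edge of $X_v$ contributes at most $0$ to
each $d_{v,c}$, so locally feasible vectors are balanced. Now apply
Theorem~\ref{main}(ii).

(ii) As $X$ is not complete multipartite, it has adjacent vertices
$e_3,e_4$ and a third vertex $e_1$ adjacent to neither. Let $e_2$ be a
neighbor of $e_1$. Form a graph $G$ in which $e_3$ and $e_4$ are edges
joining $v$ to $w$, all other vertices of $X$ are edges joining $v$ to
$u$, and one more edge $f$ joins $u$ to $w$. Let
\[y=\chi(\{e_1,f,e_3\})+\chi(\{e_2,f,e_4\}),\]
a sum of two triangles. Their transitions show that $y$ is locally
feasible at $u$ and $w$. The pairs $\{e_1,e_2\}$ and $\{e_3,e_4\}$ show
it at $v$.

Suppose that $y=\sum_T\alpha(T)\chi(T)$, where each $T$ is a compatible
closed trail and $\alpha(T)>0$. These trails use only $e_1,\ldots,e_4$
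and $f$. The only neighbor of $e_1$ in $X$ among $e_2,e_3,e_4$ is $e_2$,
so each $T$ containing $e_1$ contains $e_2$. Since $y(e_1)=y(e_2)$, each
$T$ then contains both or neither of $e_1,e_2$. But $T$ has even degree
at $u$, so it avoids $f$. This contradicts $y(f)=2$.
\end{proof}

\begin{remark}
Our trails may revisit vertices, and this is necessary. Take two
triangles with one common vertex, colored red, blue, red and blue, red,
blue starting from that vertex. They form a CAT that contains no
alternating cycle. Decompositions into compatible \emph{cycles} require
further hypotheses; see Fleischner and Frank \cite{ff}, Fan and Zhang
\cite{fz}, and Ulyanov's proof \cite{u} of Sabidussi's conjecture.
\end{remark}

\section{Weights with Heavy Cuts}\label{cuts}

By Example~\ref{pet}, balance, parity and (\ref{cutcond}) do not suffice
for a sum of CAT's in general graphs. We now show that a stronger cut
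condition does suffice. The idea of building even sets from two disjoint
spanning trees is due to Jaeger \cite{j}.

We use two standard theorems of Nash-Williams and Edmonds on a matroid
with ground set $S$ and rank function $r$ (see \cite[Chapter 42]{sch}).
By the \emph{union theorem}, the unions of two independent sets are the
independent sets of a matroid on $S$ with rank function
\begin{equation}\label{union}
\rho(A)=\min_{B\subseteq A}\bigl(\#(A-B)+2r(B)\bigr).
\end{equation}
By the \emph{base packing theorem}, a matroid has $k$ disjoint bases if
and only if $\#(S-A)+k\,r(A)\geq k\,r(S)$ for all $A\subseteq S$.

\begin{lemma}\label{layers}
Let $k\geq1$, and let $y\in\mn^E$ satisfy $y(e)\leq k$ for every edge $e$
and $y(D)\geq4k$ for every cut $D$. Then $y=\chi(H_1)+\cdots+\chi(H_k)$,
where each $H_i\subseteq E$ contains two edge-disjoint spanning trees of
$G$.
\end{lemma}
\begin{proof}
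We may delete the edges of weight zero. Let $n=\#V$, let $r$ be the rank
function of the cycle matroid of $G$, and let $M$ be the matroid on $E$
with the rank function $\rho$ of (\ref{union}).

Given $A\subseteq E$, choose $B$ attaining the minimum in (\ref{union}),
and let $(V,B)$ have $t$ components, so that $r(B)=n-t$. If $t\geq2$,
then adding the weights of the cuts around the components gives
$2y(E-B)\geq4kt$. So $y(E-B)\geq2k(t-1)$ for every $t\geq1$. As
$k\,\#(A-B)\geq y(A-B)$, we get
\begin{equation}\label{pack}
y(E-A)+k\rho(A)\geq y(E-B)+2k(n-t)\geq2k(n-1).
\end{equation}
Taking $A=E$ shows that $\rho(E)=2(n-1)$. Thus each base of $M$ is the
union of two edge-disjoint spanning trees.

Replace each element $e$ of $M$ with $y(e)$ parallel copies. Consider a
set of copies, and let $A$ be the set of edges represented in it. The set
has rank $\rho(A)$, and its complement has at least $y(E-A)$ elements. So
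(\ref{pack}) and the base packing theorem give $k$ disjoint bases of the
new matroid. These correspond to bases $B_1,\ldots,B_k$ of $M$ such that
each edge $e$ lies in at most $y(e)$ of them. Since $y(e)\leq k$, we can
add $e$ to further sets $B_i$ until it lies in exactly $y(e)$ of them.
Doing this for every edge gives $H_1,\ldots,H_k$.
\end{proof}

\begin{lemma}\label{carry}
Let $H,J\subseteq E$, where $H$ contains two edge-disjoint spanning trees
of $G$. Then there are even sets $F,F'$ and a set $J'\subseteq E$ such
that
\[\chi(J)+\chi(H)=\chi(F)+\chi(F')+\chi(J').\]
\end{lemma}
\begin{proof}
If a set $A$ of edges is disjoint from a spanning tree $S$, then some
even set lies between $A$ and $A\cup S$, namely the symmetric difference
of the fundamental cycles of the edges of $A$.

Let $S,S'\subseteq H$ be the two trees. Put $z=\chi(J)+\chi(H)$, and let
$W=J\cap H$ be the set of edges on which $z=2$. Choose an even set $F$
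with $W-S\subseteq F\subseteq W\cup S$, and put $z'=z-\chi(F)$. Then
$z'\geq0$, because $F\subseteq H$. An edge of $S'\cap F$ lies in $W$, so
$z'\geq1$ on $S'$. The set $W'$ of edges on which $z'=2$ equals $W-F$. It
is contained in $S$ and hence is disjoint from $S'$. Choose an even set
$F'$ with $W'\subseteq F'\subseteq W'\cup S'$. Then $z'-\chi(F')$ is a
$\{0,1\}$-vector, and we let $J'$ be its support.
\end{proof}

\begin{thm}\label{heavy}
Let $k\geq1$, and let $y\in\mn^E$ be Eulerian, with $y(e)\leq k$ for
every edge $e$ and $y(D)\geq4k$ for every cut $D$. Then $y$ is a sum of
$2k-1$ even sets. If $y$ is also balanced for a coloring $\cc$, then it
is a sum of $2k-1$ balanced even sets, and hence a sum of CAT's.
\end{thm}
\begin{proof}
Take $H_1,\ldots,H_k$ from Lemma~\ref{layers} and put $J_1=H_1$. For
$i=2,\ldots,k$ in turn, use Lemma~\ref{carry} to write
\[\chi(J_{i-1})+\chi(H_i)=\chi(F_i)+\chi(F_i')+\chi(J_i)\]
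with $F_i$ and $F_i'$ even. Adding these equations gives
\[y=\sum_{i=2}^k\bigl(\chi(F_i)+\chi(F_i')\bigr)+\chi(J_k).\]
Since $y$ is Eulerian, $J_k$ is even as well. This proves the first
statement. The second follows from Theorem~\ref{main}(i) and
Lemma~\ref{trails}.
\end{proof}

\begin{remark}
For $y=2\chi(E)$ and $k=2$, the first statement is Jaeger's theorem
\cite{j} that a 4-edge-connected graph has a double cover by three even
sets. DeVos, Johnson and Seymour \cite{djs} found sums of cycles in
3-edge-connected graphs for certain large even weights, such as all
weights with values in $\{84,86\}$. Theorem~\ref{heavy} asks for heavier
cuts, but allows odd weights and places no lower bound on the individual
weights.
\end{remark}

We close with two problems. The first is to find the least constant that
can replace $4$ in Theorem~\ref{heavy} when the number of summands is
unrestricted. The constant $2$ is too small, since every cut in
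Example~\ref{pet} has weight at least $4$. With the constant $3$, the
statement would include the cycle double cover theorem for
3-edge-connected graphs. The second concerns Remark~\ref{alg}, where
repeated even sets are listed separately. If a balanced sum of cycles is
given by a list of cycles with multiplicities written in binary, can it
be converted into a sum of CAT's in polynomial time?

\begin{thebibliography}{99}

\bibitem{agz} B. Alspach, L. Goddyn and C.-Q. Zhang, \emph{Graphs with
the circuit cover property}, Trans. Amer. Math. Soc. \textbf{344} (1994),
131--154.

\bibitem{bg} F. Barahona and M. Gr\"otschel, \emph{On the cycle polytope
of a binary matroid}, J. Combin. Theory Ser. B \textbf{40} (1986),
40--62.

\bibitem{b} A. Bhattacharya, \emph{Alternating reachability and integer
sum of closed alternating trails}, in: Graph-Theoretic Concepts in
Computer Science (WG 2012), Springer, 2012.

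\bibitem{bps2} A. Bhattacharya, U. N. Peled and M. K. Srinivasan,
\emph{Alternating reachability}, arXiv:math/0511675 (2005).

\bibitem{bps1} A. Bhattacharya, U. N. Peled and M. K. Srinivasan,
\emph{Cones of closed alternating walks and trails}, Linear Algebra Appl.
\textbf{423} (2007), 351--365.

\bibitem{bps3} A. Bhattacharya, U. N. Peled and M. K. Srinivasan,
\emph{The cone of balanced subgraphs}, Linear Algebra Appl. \textbf{431}
(2009), 266--273.

\bibitem{djs} M. DeVos, T. Johnson and P. Seymour, \emph{Cut coloring and
circuit covering}, manuscript, Princeton University.

\bibitem{ej} J. Edmonds and E. L. Johnson, \emph{Matching: a well-solved
class of integer linear programs}, in: Combinatorial Structures and Their
Applications, Gordon and Breach, 1970, 89--92.

\bibitem{fz} G. Fan and C.-Q. Zhang, \emph{Circuit decompositions of
Eulerian graphs}, J. Combin. Theory Ser. B \textbf{78} (2000), 1--23.

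\bibitem{ff} H. Fleischner and A. Frank, \emph{On circuit decomposition
of planar Eulerian graphs}, J. Combin. Theory Ser. B \textbf{50} (1990),
245--253.

\bibitem{h} A. J. W. Hilton, \emph{Canonical edge-colourings of locally
finite graphs}, Combinatorica \textbf{2} (1982), 37--51.

\bibitem{j} F. Jaeger, \emph{Flows and generalized coloring theorems in
graphs}, J. Combin. Theory Ser. B \textbf{26} (1979), 205--216.

\bibitem{k} A. Kotzig, \emph{Moves without forbidden transitions in a
graph}, Mat. \v{C}asopis \textbf{18} (1968), 76--80.

\bibitem{oai} OpenAI, \emph{A proof of the cycle double cover
conjecture}, preprint, July 2026.

\bibitem{o} S. Oum, \emph{A proof of the cycle double cover conjecture by
OpenAI: An exposition}, arXiv:2607.16356 (2026).

\bibitem{sch} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra
and Efficiency}, Springer, 2003.

\bibitem{s} P. D. Seymour, \emph{Sums of circuits}, in: Graph Theory and
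Related Topics, Academic Press, 1979, 341--355.

\bibitem{u} N. Ulyanov, \emph{Graph Puzzles III.1: A proof of Sabidussi's
compatibility conjecture}, arXiv:2607.13225 (2026).

\bibitem{dw} D. de Werra, \emph{Equitable colorations of graphs}, Rev.
Fran\c{c}aise Informat. Recherche Op\'erationnelle \textbf{5} (1971),
3--8.

\end{thebibliography}
\end{document}
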